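\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathcal H}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mE}{\mathcal E}
\newcommand{\mT}{\mathcal T}
\newcommand{\mN}{\mathcal N}
\newcommand{\mI}{\mathcal I}
\newcommand{\tR}{\widetilde{\mathcal R}}
\newcommand{\tV}{\widetilde V}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{abstract}
We study $L^1\to L^\infty$ decay for the massive Dirac operator $\mH=D_m+V$ on $\R^4$, where $V$ is measurable and $|V(x)|\les\la x\ra^{-\delta}$. For every $\delta>2$ and every type of threshold obstruction, the low energy evolution is an operator of rank at most four and size $O(1/\log t)$, plus $O(t^{-1})$. For $\delta>\frac52$ it decays like $t^{-2}$ exactly when all threshold states are $O(|x|^{-4})$. The $t^{-2}$ bound extends to all energies with a loss of $\frac92+$ derivatives. Counterexamples show that the three numbers $2$, $\frac52$ and $\frac92$ are optimal.
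\end{abstract}

\title[Sharp dispersive estimates for Dirac operators]{Sharp decay and smoothness conditions in dispersive estimates for four dimensional Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the long time behavior of solutions $\psi:\R^4\times\R\to\C^4$ of
$$
i\partial_t\psi=\mH\psi,\qquad \mH=D_m+V,\qquad D_m=-i\alpha\cdot\nabla+m\beta .
$$
The mass $m$ is positive, and $\alpha_1,\dots,\alpha_4,\beta$ are anticommuting Hermitian $4\times4$ matrices whose squares are the identity. The potential is a measurable Hermitian matrix with
\begin{equation}\label{V}
|V(x)|\les\la x\ra^{-\delta}.
\end{equation}
We write $a\pm$ for $a\pm\eps$ with $\eps>0$ arbitrarily small, and $L^{2,s}=\la x\ra^{-s}L^2$. Inner products are linear in the first variable.

The \emph{threshold states} at $\pm m$ are the solutions of $\mH\psi=\pm m\psi$ in $\bigcap_{\eps>0}L^{2,-\eps}$. They form a space $\mN_\pm$, and the threshold is \emph{regular} if $\mN_\pm=\{0\}$. A state outside $L^2$ is a \emph{resonance}. The codimension $d_\pm$ of $\mN_\pm\cap L^2$ in $\mN_\pm$ is at most two when $\delta>2$. Fix $0\le\chi\in C_c^\infty(\R)$ with $\chi(m)=1$, and put
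$$
U(t)=e^{-it\mH}\chi(\mH)\one_{(m,\infty)}(\mH).
$$
Our main low energy result is stated for the positive branch of the spectrum. The negative branch is symmetric.

\begin{theorem}\label{thm:main}
Assume \eqref{V} with $\delta>2$.
\begin{enumerate}[i)]
\item There are operators $F_t$ of rank $d_+$, with $\|F_t\|_{L^1\to L^\infty}\les1/\log t$, such that
$$
\|U(t)-F_t\|_{L^1\to L^\infty}\les t^{-1},\qquad t>2.
$$
Moreover, there are resonances $\psi_j$ with orthonormal limits $\lim_{|x|\to\infty}|x|^2\psi_j(x)$ such that
$$
F_t=\frac{e^{-itm}}{\pi^2\log t}\sum_{j=1}^{d_+}\la\,\cdot\,,\psi_j\ra\psi_j+O_{L^1\to L^\infty}\big((\log t)^{-2}\big).
$$
\item If $d_+=0$ and some $\psi\in\mN_+$ is not $O(|x|^{-4})$, then $\|U(t)\|_{L^1\to L^\infty}\approx t^{-1}$ for large $t$.
\item If $\delta>\frac52$ and every $\psi\in\mN_+$ is $O(|x|^{-4})$, in particular if $m$ is regular, then $\|U(t)\|_{L^1\to L^\infty}\les\la t\ra^{-2}$.
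\end{enumerate}
\end{theorem}

This improves the main theorem of Green, Lane and Lyons \cite{GLL}, which is the best earlier result that we know of for this operator. They prove the $t^{-2}$ bound for regular thresholds and $\delta>5$. They obtain a decomposition $F_t+O(t^{-1})$ for $\delta>4$ if the only obstruction is a resonance, and for $\delta>8$ if there is a threshold eigenvalue.

Dispersive estimates for perturbed Dirac operators go back to Boussa\"id \cite{Bo} and to D'Ancona and Fanelli \cite{DF}. Threshold obstructions were treated in dimensions two and three in \cite{EG,EGT}. For the four dimensional Schr\"odinger operator, the decomposition in i) is due to Erdo\u{g}an, Goldberg and Green \cite{EGG4}. Green and Toprak \cite{GT} found that additional cancellation in the eigenfunctions restores the rate $t^{-2}$. Both papers require much faster decay of $V$. Moulin and Vodev \cite{MV} proved low energy bounds for regular Schr\"odinger operators on $\R^n$ when $\delta>\frac{n+2}2$, and conjectured that $\delta>\frac{n+1}2$ is enough.

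Our second result covers the whole spectrum.

\begin{theorem}\label{thm:full}
Assume \eqref{V} with $\delta>2$. There are operators $F_t$ of rank $d_++d_-\le4$, with $\|F_t\|_{L^1\to L^\infty}\les1/\log t$, such that
$$
\|e^{-it\mH}P_{ac}(\mH)\la\mH\ra^{-4-}-F_t\|_{L^1\to L^\infty}\les t^{-1},\qquad t>2.
$$
If $\delta>\frac52$ and all threshold states are $O(|x|^{-4})$, then
$$
\|e^{-it\mH}P_{ac}(\mH)\la\mH\ra^{-\frac92-}\|_{L^1\to L^\infty}\les\la t\ra^{-2}.
$$
\end{theorem}

In \cite{GLL} both bounds require the factor $\la\mH\ra^{-\frac{11}2-}$, continuity of $V$, and $\delta>5$ or $\delta>8$. The difficulty is that the Dirac resolvent does not decay at high energy, so iterating the Born series gains no derivatives. We prove instead that a wave emitted from a point stays concentrated near its light cone, however many times it is scattered by a bounded potential.

The exponents above cannot be lowered.

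\begin{theorem}\label{thm:sharp}
\begin{enumerate}[i)]
\item There is a smooth $V$ satisfying \eqref{V} with $\delta=2$, for which $d_+=0$ but $\|U(t)\|_{L^1\to L^\infty}$ is not $O(t^{-1})$.
\item There is a continuous $V=o(|x|^{-5/2})$, with regular thresholds, for which $\|U(t)\|_{L^1\to L^\infty}$ is not $O(t^{-2})$.
\item There is a continuous, compactly supported $V$, with regular thresholds, for which $\|e^{-it\mH}P_{ac}(\mH)\la\mH\ra^{-s}\|_{L^1\to L^\infty}$ is not $O(t^{-2})$ for any $s<\frac92$.
\end{enumerate}
\end{theorem}

We do not settle the endpoint $s=\frac92$, nor the exact rate for a regular threshold when $2<\delta\le\frac52$.

Section~\ref{sec:res} collects resolvent bounds and reduces the threshold singularity to a finite matrix. Part iii) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:reg}, and parts i) and ii) in Section~\ref{sec:nonreg}. Section~\ref{sec:class} classifies the threshold states. Energies away from the thresholds are treated in Section~\ref{sec:high}, and Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

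\section{Resolvent expansions}\label{sec:res}

Fix $0<\kappa<\frac14$ with $\delta>2+2\kappa$, and let $\sigma=1+\kappa$. We use only the anticommutation relations, so our arguments also apply to $-\mH$. The projection $I_{uc}=\frac12(1+\beta)$ has rank two, and
\begin{equation}\label{Iuc}
D_m+m=D_0+2mI_{uc},\qquad D_0=D_0I_{uc}+I_{uc}D_0 .
\end{equation}
For real $z$ let
$$
\lambda=\sqrt{z^2+m^2},\qquad \mu=\lambda-m,\qquad \ell=\log|z|-\tfrac{i\pi}2\operatorname{sgn}z .
$$
We write $f=O_1(\omega)$ if $|f|+|z\partial_zf|\les\omega$. Put $R_0(z)=(-\Delta-(z+i0)^2)^{-1}$ and
$$
\mR_0(z)=(D_m+\lambda)R_0(z),\qquad G_0=R_0(0),\qquad \mG_0=\mR_0(0),\qquad \mE(z)=\mR_0(z)-\mG_0 .
$$
Thus $\mR_0(\pm z)=(D_m-\lambda\mp i0)^{-1}$ for $z>0$. We define $\mR_V(z)$ from $\mH$ in the same way.

We use the following known facts, valid for $\delta>1$. The operator $\mH$ has no eigenvalues outside $[-m,m]$, and $\mR_V(z):L^{2,s}\to L^{2,-s}$ exists and is locally bounded in $z\ne0$ for $s>\frac12$. See \cite{BC,GM} and the account in \cite{EGG}. Stone's formula then reads
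\begin{equation}\label{stone}
U(t)=\mI_t[\mR_V],\qquad \mI_t[a]:=\frac1{2\pi i}\int_0^\infty e^{-it\lambda}\chi(\lambda)\,[a(z)-a(-z)]\,\frac z\lambda\,dz .
\end{equation}

The kernel of $R_0(z)$ is $\frac{iz}{8\pi|x|}H^{(1)}_1(z|x|)$ for $z>0$. Hence $G_0(x)=(4\pi^2|x|^2)^{-1}$, and
\begin{align}
R_0(z)(x)&=G_0(x)+z^2\big[(\ell+\log|x|)E_1(z^2|x|^2)+E_2(z^2|x|^2)\big],\label{small}\\
R_0(z)(x)&=z^2e^{iz|x|}\omega(z|x|)\qquad\text{for }|zx|\gtrsim1.\label{large}
\end{align}
Here $E_1,E_2$ are entire, $E_1(0)=-1/(8\pi^2)$, and $\omega$ is a symbol of order $-\frac32$. With $K(x)=|x|^{-3}+|x|^{-3/2}$, it follows for $|z|\le\frac12$ that
\begin{equation}\label{point}
\begin{split}
|\mR_0(z)(x)|&\les|x|^{-3}+|x|^{-2}\la zx\ra^{1/2}\les K(x),\\
|z\partial_z\mR_0(z)(x)|&\les z^2(|\ell|+|x|^{-2})\la zx\ra^{-1/2}.
\end{split}
\end{equation}
For dyadic $R\ge2$ let $\one_R$ be the indicator of $\{R/2\le|x|<R\}$, and let $\one_1$ be that of the unit ball.

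\begin{lemma}\label{lem:blocks}
Let $M=\max(R,R')$ and $N=\min(R,R')$. If $|z|N\gtrsim1$, then for $k\ge0$,
\begin{equation}\label{AH}
\|\one_R\,\partial_z^k\mR_0(z)\one_{R'}\|_{2\to2}\les\la z\ra|z|^{-1}(RR')^{1/2}M^k .
\end{equation}
If $0<|z|\le\frac12$, then
\begin{align}
\|\one_R\mR_0(z)\one_{R'}\|_{2\to2}&\les N^2\la zM\ra^{1/2}\la zN\ra^{-3/2},\label{b0}\\
\|\one_R\,z\partial_z\mR_0(z)\one_{R'}\|_{2\to2}&\les z^2|\ell|(RR')^2\la zR\ra^{-1/2}\la zR'\ra^{-1/2}.\label{b1}
\end{align}
The operators $\mR_0(z):L^{2,\sigma}\to L^{2,-\sigma}$ are compact, uniformly bounded, and norm continuous in $z\in\R$.
\end{lemma}

\begin{proof}
For \eqref{AH}, scaling reduces us to bounding $\partial_z^k\partial_x^\gamma R_0(z)$, $|\gamma|\le1$, at $z=1$, between balls of radii $R,R'\gtrsim1$. Let $p\in C_c^\infty(\R^4)$ equal one for $|\xi|\le2$. The multiplier $(1-p(-i\nabla/z))\partial^\gamma R_0(z)$ has bounded $z$ derivatives. The remaining kernel has the form $z^{2+|\gamma|}k_0(z(x-x'))$. Its $k$th derivative at $z=1$ is a combination of the kernels $(x-x')^\nu\partial^\nu k_0(x-x')$ with $|\nu|\le k$. Convolution with $\partial^\nu k_0$ has norm $O((RR')^{1/2})$ between the two balls, by the Agmon--H\"ormander estimate \cite{AH}. Expanding $(x-x')^\nu$ gives \eqref{AH}.

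The bounds \eqref{b0} and \eqref{b1} follow from \eqref{AH} if $|z|N\ge1$, and from \eqref{point} and Schur's test otherwise. Finally, each block $\one_R\mR_0(z)\one_{R'}$ is compact, continuous in $z$, and $O(RR')$. Since $\sigma>1$, the blocks can be summed.
\end{proof}

The next lemma removes all local singularities. For $h\ge1$, an \emph{$h$-bump at $y$} is a function with $|g|\le h^4\one_{\{|x-y|\le1/h\}}$.

\begin{lemma}\label{lem:bump}
Let $\Lambda=Ch$ with $C=C(V)$ large. The operators $\Lambda^5(\mH\pm i\Lambda)^{-5}$ map each $f\in L^1$ to a sum $\sum c_jg_j$, where the $g_j$ are $h$-bumps and $\sum|c_j|\les\|f\|_1$.
\end{lemma}

\begin{proof}
The kernel of $(D_0\pm i\Lambda)^{-1}$ is $O(|x|^{-3}e^{-\Lambda|x|/2})$. After multiplication by $e^{\Lambda|x|/4}$, its $L^1$ norm is $O(\Lambda^{-1})$ and its $L^{5/4}$ norm is $O(\Lambda^{-1/5})$. Expand in powers of the bounded matrix $m\beta+V$ and apply Young's inequality. The kernel of $\Lambda^5(\mH\pm i\Lambda)^{-5}$ is then $O(\Lambda^4e^{-\Lambda|x-y|/4})$, which implies the claim.
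\end{proof}

To bound $e^{-it\mH}\phi(\mH)$ from $L^1$ to $L^\infty$, it therefore suffices to multiply $\phi$ by $(1+\lambda^2/\Lambda^2)^5$ and to test against two $h$-bumps, uniformly in their centers. The operators in Lemma~\ref{lem:bump} act on bounded threshold states as the scalars $\Lambda^5(m\pm i\Lambda)^{-5}$. So the reduction remains valid after subtracting a finite rank operator built from such states.

\begin{lemma}\label{lem:boot}
Let $W$ be $V$, or $V$ plus an operator with a $C_c^\infty$ kernel. For large $k$, the operator $(\mG_0W)^k\mG_0$ is bounded from $L^{2,\sigma}$ to $\la x\ra^{-2}L^\infty$.
\end{lemma}

\begin{proof}
Since $L^{2,\sigma}\subset L^{4/3}\cap L^2$, fractional integration gives $\mG_0:L^{2,\sigma}\to L^4$. The kernel of $\mG_0$ is in $L^{5/4}$ near zero and is $O(|x|^{-2})$ at infinity, while $V\in L^{2-}\cap L^\infty$. Thus $\mG_0W$ maps $L^4$ to $L^{20}+L^\infty$, and maps this space to $L^\infty$. Finally, for $b\geq0$ it improves the bound $O(\la x\ra^{-b})$ to $O(\la x\ra^{-\min(b+\kappa,2)})$.
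\end{proof}

The following description of $\mN_+$ is proved in Section~\ref{sec:class}.

\begin{prop}\label{prop:states}
The space $\mN_+$ is the kernel of $1+\mG_0V$ on $L^{2,-\sigma}$. Let $\psi\in\mN_+$ and $f=V\psi$.
\begin{enumerate}[a)]
\item We have $\psi=O(\la x\ra^{-2})$ and $|x|^2\psi(x)\to a(\psi):=-\frac m{2\pi^2}I_{uc}\int f$.
\item We have $\psi\in L^2$ if and only if $a(\psi)=0$. In this case $\psi=O(\la x\ra^{-3})$, and
$$
I_{uc}f=\sum\partial_jp_j,\qquad (D_m+m)f=\sum\partial_jq_j,\qquad p_j,q_j=O(\la x\ra^{-2-\delta}).
$$
\item An eigenfunction $\psi$ is $O(\la x\ra^{-4})$ if and only if $\int q_j=0$ for all $j$. In this case $\psi=\sum\partial_i\partial_jG_0q_{ij}$ with $q_{ij}=O(\la x\ra^{-2-\delta})$.
\end{enumerate}
\end{prop}

An eigenfunction lies in $L^{2,1-}$ and solves $(D_m-\lambda)\psi=-V\psi-\mu\psi$. Applying $\mR_0(z)$ gives
\begin{equation}\label{eig}
\mE(z)V\psi=-\mu\,\mR_0(z)\psi,\qquad \psi\in\mN_+\cap L^2 .
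\end{equation}

We now remove the obstruction by a finite rank perturbation, in the spirit of \cite{JN}. Let $\Psi:\C^n\to\mN_+$ be an isomorphism, choose $\Gamma:\C^n\to C_c^\infty$ with $\Gamma^*\Psi=1$, and put $\tV=V+\Gamma\Gamma^*$. In the regular case $\tV=V$.

\begin{lemma}\label{lem:rank}
For some small $z_1>0$, the operator $1+\mR_0(z)\tV$ is invertible on $L^{2,-\sigma}$ when $|z|\le z_1$. Define
$$
\mT=\tV(1+\mR_0\tV)^{-1},\qquad \tR=\mR_0-\mR_0\mT\mR_0,\qquad \Psi_z=\tR(z)\Gamma,\qquad B(z)=1-\Gamma^*\Psi_z .
$$
Then $\mT(z)^*=\mT(-z)$, and for $0<|z|\le z_1$,
\begin{align}
\mR_V&=\tR+\Psi_zB^{-1}\Psi_{-z}^*,\label{krein}\\
\Psi_z&=\Psi-(1-\mR_0\mT)\mE V\Psi,\label{Psi}\\
B&=(V\Psi)^*(-\mE+\mE\mT\mE)V\Psi.\label{B}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $(1+\mG_0V)u=-\mG_0\Gamma\Gamma^*u$. Applying $(V\Psi)^*$ and using $\mG_0V\Psi=-\Psi$ gives $\Gamma^*u=0$. Then $u\in\mN_+$, and so $u=0$. Invertibility follows from compactness and continuity.

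Formula \eqref{krein} is the resolvent identity for $V=\tV-\Gamma\Gamma^*$. Formula \eqref{Psi} follows from $(1+\mR_0\tV)\Psi=\mE V\Psi+\mR_0\Gamma$ and $(1+\mR_0\tV)^{-1}=1-\mR_0\mT$. It gives
$$
B=\Gamma^*(1+\mR_0\tV)^{-1}\mE V\Psi,\qquad (1+\tV\mR_0)^{-1}\Gamma=\Gamma-\tV\Psi_z=-V\Psi+\mT\mE V\Psi .
$$
Insert the adjoint of the second identity, taken at $-z$, into the first to get \eqref{B}.
\end{proof}

Energies away from $m$ are controlled by Proposition~\ref{prop:high} below. In the next two sections we may therefore assume that $\chi$ is supported as close to $m$ as we wish.

\section{Dispersive bounds with the free rate}\label{sec:reg}

In this section $\delta>\frac52$. We expand about $z=0$ and estimate the terms in a Wiener algebra, following the ideas of \cite{RS,BG}. As in \cite{MV}, the leading term is the free evolution composed with time independent operators.

For small dyadic $h$, let $\|a\|_{h,s}$ be the infimum of $\int(1+|\rho|)^s\,d|\nu|(\rho)$ over all measures $\nu$ such that $a(hz)=\int e^{iz\rho}d\nu(\rho)$ for $\frac12\le|z|\le2$. This norm is submultiplicative for $s\geq0$.

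\begin{lemma}\label{lem:osc}
If $\|a\|_{h,3/2}\les h^{9/4}$ for all small $h$, then $\mI_t[a]=O(t^{-2})$.
\end{lemma}

\begin{proof}
Let $\tau=th^2$. The part of $\mI_t[a]$ with $|z|\approx h$ is $h^2\iint e^{-it\lambda(hz)+iz\rho}\varphi_h(z)\,dz\,d\nu(\rho)$, where $\varphi_h$ is uniformly smooth and supported in $\frac12\le|z|\le2$. The $z$ integral is $O(\tau^{-1/2})$ by van der Corput's lemma, and it is $O(\tau^{-2})$ if $|\rho|\ll\tau$. Hence it is $O(\tau^{-2}(1+|\rho|)^{3/2})$. The resulting bounds $t^{-2}h^{1/4}$ are summable.
\end{proof}

Let $\mathcal A$ be the class of functions $a_0+a_1+a_2$, where $a_0$ is constant and
$$
\|a_1\|_{h,3/2}\les h^{3/2},\qquad \mI_t[a_1]=O(t^{-2}),\qquad \|a_2\|_{h,3/2}\les h^{9/4}.
$$
This class is an algebra, and it contains the even function $\mu$. By Lemma~\ref{lem:osc}, $\mI_t[a]=O(t^{-2})$ for all $a\in\mathcal A$.

\begin{lemma}\label{lem:Q}
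Let $Q$ be a product of at most two operators $\partial_i\partial_jG_0$. The kernel of $Q\mG_0$ is $O(K)$, and the kernel $\mE_Q(z)(x)$ of $Q\mE(z)$ satisfies
$$
\|\mE_Q(\cdot)(x)\|_{h,0}\les h^{1/2}K(x),\qquad \|\mE_Q(\cdot)(x)\|_{h,3/2}\les h^2|\log h|\,(1+K(x)),
$$
with one measure realizing both bounds. Also $\sup_x|\mI_t[\mE_Q](x)|\les t^{-2}$.
\end{lemma}

\begin{proof}
By partial fractions on the Fourier side, the kernel of $QR_0(z)$ is $R_0(z)(x)$, or $z^{-2}\partial^\nu(R_0(z)-G_0)$ with $|\nu|=2$, or $z^{-4}\partial^\nu(R_0(z)-G_0+\frac{z^2}{8\pi^2}\log|x|)$ with $|\nu|=4$. By \eqref{small}, its limit at $z=0$ is homogeneous of degree $-2$, and
$$
|(z\partial_z)^k\mE_Q|\les z^2\big(1+|\log|zx||+|x|^{-2}\big)\qquad\text{for }|zx|\les1.
$$
For $|zx|\gtrsim1$, \eqref{large} gives $\mE_Q=e^{iz|x|}b_1+b_2$ with $|(z\partial_z)^kb_j|\les z^2|zx|^{-3/2}$. Multiplying by a cutoff to $|z|\approx h$ and taking the Fourier transform proves the two bounds.

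The operator $\mI_t[\mE_Q]$ has symbol $e^{-it\lambda(|\xi|)}\chi(\lambda(|\xi|))Q(\xi)\Pi_+(\xi)$, where $\Pi_+$ is the positive spectral projection of $D_m$ and $Q(\xi)$ is homogeneous of degree zero. By stationary phase, the part $|\xi|\approx h$ of its kernel is $O(h^4\la th^2\ra^{-2})$. It is $O(h^4\la th^2\ra^{-3})$ except for the boundedly many $h$ with $|x|\approx th$. The sum is $O(t^{-2})$.
\end{proof}

\begin{prop}\label{prop:A}
Let each of $g,g'$ be a $1$-bump, or a threshold state which is $O(\la x\ra^{-4})$. Then $\la\tR(z)g,g'\ra\in\mathcal A$, uniformly in the bumps.
\end{prop}

\begin{proof}
Since $\delta>\frac52$, there is $p>\frac83$ with $\la x\ra^{-\delta}\in L^{p'}$. Convolution with $K$ maps $L^1\cap L^\infty$ to $L^p\cap L^\infty$, and $|\tV|$ maps the latter space back to the former. Here $|T|$ denotes the operator obtained by taking the absolute value of the kernel of $T$. For $\mT_0=\mT(0)$ we have
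$$
\mT_0=\sum_{j<2k}\tV(-\mG_0\tV)^j+(\tV\mG_0)^k\mT_0(\mG_0\tV)^k .
$$
By Lemma~\ref{lem:boot} and duality, the last term has kernel $O(\la x\ra^{-2-\delta}\la y\ra^{-2-\delta})$ for large $k$. Thus $|\mT_0|K$ is bounded on $L^1\cap L^\infty$.

By Proposition~\ref{prop:states}, $g$ and $g'$ are sums of functions $Qq$, with $q\in L^1\cap L^\infty$ and $Q$ equal to $1$ or $\partial_i\partial_jG_0$. Move each $Q$ onto the adjacent free resolvent in $\tR=\mR_0-\mR_0\mT\mR_0$. This is justified for nonreal energies, and then by passing to the limit. Now substitute
$$
\mR_0=\mG_0+\mE,\qquad \mT=\sum_{j\ge0}\mT_0(-\mE\mT_0)^j,
$$
and group the terms by the number $n$ of factors $\mE$. Each group has boundedly many terms. Those with $n=0$ are constant. Those with $n=1$ have the form $\la\mE_Qq,q'\ra$ with $q,q'\in L^1\cap L^\infty$, so they satisfy the conditions on $a_1$ by Lemma~\ref{lem:Q}.

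For $n\ge2$ use $(1+|\sum\rho_i|)^{3/2}\le n^{1/2}\sum(1+|\rho_i|)^{3/2}$ to put the weight on a single factor. That factor contributes $h^2|\log h|(1+K)$, and convolution with $1+K$ is a bounded form on $L^1\cap L^\infty$. Each of the other factors contributes $h^{1/2}K$. The terms therefore have $\|\cdot\|_{h,3/2}$ norm at most $C^nh^{(n-1)/2}h^2|\log h|$. For small $h$ their sum is $O(h^{9/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} iii)]
Choose $\Psi$ with $\Psi^*\Psi=1$. By \eqref{eig} and \eqref{Psi}, $\Psi_z=(1+\mu\tR)\Psi$. Hence
$$
B=-\mu\Gamma^*\tR\Psi=-\mu\Psi_{-z}^*\Psi=-\mu(1+\mu\Psi^*\tR\Psi),
$$
and \eqref{krein} becomes
$$
\mR_V=\tR-\mu^{-1}(1+\mu\tR)\Psi(1+\mu\Psi^*\tR\Psi)^{-1}\Psi^*(1+\mu\tR).
$$
For $1$-bumps $g,g'$, the function $\la(\mR_V+\mu^{-1}\Psi\Psi^*)g,g'\ra$ is thus a polynomial in $\mu$, the functions of Proposition~\ref{prop:A}, and the entries of $(1+\mu\Psi^*\tR\Psi)^{-1}$. These entries belong to $\mathcal A$ by a Neumann series. The even function $\mu^{-1}$ does not contribute to \eqref{stone}, so $\la U(t)g,g'\ra=O(t^{-2})$. The bound $O(1)$ follows from the spectral theorem, and Lemma~\ref{lem:bump} finishes the proof.
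\end{proof}

\section{Low energy bounds when $m$ is not regular}\label{sec:nonreg}

We return to $\delta>2$. The integrals in the Born series need no longer converge absolutely, so we use $L^2$ norms adapted to the length $1/|z|$. For $0<|z|\le z_1$ and $0\le a\le2$, put
\begin{gather*}
[u]_R=R^{-2}\|\one_Ru\|_2,\qquad w_a(R)=(R^{-1}+|z|)^a\la zR\ra^{-3/2},\\
\|u\|_{X^a}=\sup_R\frac{[u]_R}{w_a(R)},\qquad \|u\|_Y=\sup_R\frac{[u]_R}{R^\kappa\la zR\ra^{-1/2}},\qquad \Sigma_a=\sum_RR^{-\kappa}(R^{-1}+|z|)^{a-2}.
\end{gather*}
Note that $\Sigma_0\les|z|^{\kappa-2}$, $\Sigma_1\les|z|^{\kappa-1}$ and $\Sigma_{2-\kappa/2}\les1$.

\begin{lemma}\label{lem:calc}
If $\|u(z)\|_{X^a}+\|v(z)\|_{X^b}\les1$, then
$$
|z\partial_z\la\mT u,v\ra|\les\Sigma_b\|z\partial_zu\|_Y+\Sigma_a\|z\partial_zv\|_Y+z^2|\ell|\Sigma_a\Sigma_b .
$$
\end{lemma}

\begin{proof}
We first show that $(1+\mR_0\tV)^{-1}$ is uniformly bounded on $X^a$. By \eqref{b0},
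$$
[\mR_0f]_R\les w_a(R)\sum_{R'}w_{2-a}(R')R'^4[f]_{R'}.
$$
Write $\tV=W_0+W_1$ with $W_1=V\one_{\{|x|>L\}}$. Since $w_aw_{2-a}\les R^{-2}$, the norm of $\mR_0W_1$ on $X^a$ is $O(L^{2-\delta})$. Fix $L$ so that this is at most $\frac12$. Let $(1+\mR_0\tV)\phi=u$ and $\phi_1=(1+\mR_0W_1)^{-1}u$. The identity $\phi=\phi_1-\tR W_0\phi_1$ bounds $\phi$ locally in $L^2$. The identity $\phi=(1+\mR_0W_1)^{-1}(u-\mR_0W_0\phi)$ then bounds it in $X^a$.

It follows that $[\mT u]_R\les R^{-\delta}w_a(R)$. Summing over $R$ and using \eqref{b1}, we get
$$
|\la\mT u,\phi\ra|\les\Sigma_a\|\phi\|_Y,\qquad \|(z\partial_z\mR_0)\mT u\|_Y\les z^2|\ell|\Sigma_a ,
$$
and similarly for $\mT^*v$. The claim follows from $\partial_z\mT=-\mT(\partial_z\mR_0)\mT$. To justify the differentiation, note that for $z\ne0$ the map $\mT:L^{2,-\frac12-}\to L^{2,\frac32+}$ is continuous and $\mR_0:L^{2,\frac32+}\to L^{2,-\frac32-}$ is $C^1$.
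\end{proof}

We apply this to three families of functions. For $\psi\in\mN_+$, $\psi'\in\mN_+\cap L^2$ and a $1$-bump $g$, let
$$
u_0=(z^2\ell)^{-1}\mE V\psi,\qquad u_1=z^{-2}\mE V\psi',\qquad u_2=\mR_0g .
$$
Let $P_{jk}(z)$ denote any pairing $\la\mT(z)u_j(z),u_k(-z)\ra$, where the two entries may come from different states or bumps.

\begin{lemma}\label{lem:P}
We have
\begin{equation}\label{u01}
\begin{aligned}
|u_0|&\les\la zx\ra^{-3/2},&|z\partial_zu_0|&\les|\ell|^{-2}\log(2+|x|)\la zx\ra^{-1/2},\\
|u_1|&\les\la x\ra^{-1}\la zx\ra^{-1/2},\quad&|z\partial_zu_1|&\les|z|\la zx\ra^{-1/2}.
\end{aligned}
\end{equation}
Uniformly in the bumps, $|z\partial_zP_{jk}|$ and $|z\partial_zP_{kj}|$ obey the bounds
$$
\begin{array}{c|cccccc}
jk&22&12&02&11&01&00\\ \hline
&z^2|\ell|&|z|&|\ell|^{-2}&|z|^\kappa&|z|^{\kappa-1}&|z|^{\kappa-2}
\end{array}
$$
Moreover $u_1$, $P_{11}$, $P_{12}$ and $P_{22}$ have two-sided limits at $z=0$, the first of them in $L^{2,-\sigma}$.
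\end{lemma}

\begin{proof}
By \eqref{small} and \eqref{large}, the kernel $(z^2\ell)^{-1}\mE(z)(x)$ satisfies the bounds claimed for $u_0$, multiplied by $1+|x|^{-2}$. For the derivative, use that $z\partial_z(\ell^{-1}\log|x|)=-\ell^{-2}\log|x|$ and that $\min(1,|zx|)|\ell|\les1+|\log|x||$. Convolution with a function which is $O(\la x\ra^{-2-\delta})$ removes the factor $1+|x|^{-2}$ and preserves these bounds, because $2+\delta>4$.

For $u_1$, Proposition~\ref{prop:states} gives
$$
u_1=\sum_jz^{-2}\partial_j(R_0-G_0)q_j+\mu z^{-2}R_0V\psi'.
$$
The kernels here satisfy the bounds claimed for $u_1$, multiplied by $1+|x|^{-2}$, and we conclude in the same way.

If $g$ is centered at $y$, then \eqref{point} gives $|u_2|\les w_2(\la x-y\ra)$ and $|z\partial_zu_2|\les z^2|\ell|\la z(x-y)\ra^{-1/2}$. Hence $u_0,u_1,u_2$ are bounded in $X^0,X^1,X^{2-\kappa/2}$ respectively. The $Y$ norms of $z\partial_zu_j$ are $O(|\ell|^{-2})$, $O(|z|)$ and $O(z^2|\ell|)$. The table now follows from Lemma~\ref{lem:calc}.

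By \eqref{eig}, $u_1\to-\frac1{2m}\mG_0\psi'$ pointwise. By \eqref{u01} the convergence also holds in $L^{2,-\sigma}$. The remaining limits follow from the continuity of $\mT$ and $\mR_0$.
\end{proof}

Choose the basis $\Psi$ as follows. Its last elements are an orthonormal basis of $\mN_+\cap L^2$. Its first $d_+$ elements $\psi_j$ are orthogonal to these, and the vectors $a(\psi_j)$ are orthonormal. The pairing of a resonance with an eigenfunction converges absolutely by Proposition~\ref{prop:states}. Block matrices refer to this splitting, with the resonances first.

\begin{prop}\label{prop:B}
Let $\eps=\kappa/2$. There are constant matrices $C_j$ such that
$$
B(z)=\begin{pmatrix}z^2\big(\frac{\pi^2}m\ell+C_0\big)+O_1(|z|^{2+\eps})&O_1(|z|^{3+\eps})\\[2pt]
O_1(|z|^{3+\eps})&-\frac{z^2}{2m}+z^4(C_1\ell+C_2)+O_1(|z|^{4+\eps})\end{pmatrix}.
$$
If some eigenfunction is not $O(|x|^{-4})$, then $C_1\ne0$.
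\end{prop}

\begin{proof}
The entries of the term $\mE\mT\mE$ in \eqref{B} are $z^4\ell^2P_{00}$, $z^4\ell P_{01}$, $z^4\ell P_{10}$ and $z^4P_{11}$. Integrating the bounds of Lemma~\ref{lem:P} shows that they contribute only to $C_2$ and to the errors.

For the other term, let $q,q'=O(\la x\ra^{-2-\delta})$. We claim that
\begin{equation}\label{scalar}
\la\partial^\nu(R_0-G_0)q,q'\ra=\begin{cases}
-\frac{z^2\ell}{8\pi^2}\la\int q,\int q'\ra+cz^2+O_1(|z|^{2+\kappa}),&|\nu|=0,\\
cz^2+O_1(|z|^{3+\kappa}),&|\nu|=1,\\
cz^2+z^4(c'\ell+c'')+O_1(|z|^{4+\kappa}),&|\nu|=2.
\end{cases}
\end{equation}
To see this, differentiate the series \eqref{small} in $x$ and subtract the terms in which the power of $z$ is at most $2+|\nu|$. The remainder is $O_1(|z|^{2+|\nu|}|zx|^\kappa)$ for $|zx|\le1$. By \eqref{large} the same bound holds for $|zx|\ge1$. Since $q$ and $q'$ have finite moments of order $\kappa$, \eqref{scalar} follows.

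Let $f=V\psi$ and $f'=V\psi'$, with $\psi,\psi'\in\mN_+$. By \eqref{Iuc},
\begin{multline*}
\la\mE f,f'\ra=2m\la(R_0-G_0)I_{uc}f,I_{uc}f'\ra+\la D_0(R_0-G_0)I_{uc}f,f'\ra\\
+\la D_0(R_0-G_0)f,I_{uc}f'\ra+\mu\la R_0f,f'\ra .
\end{multline*}
The last term has an expansion of the third type in \eqref{scalar}. Suppose that $k$ of the two states are eigenfunctions. Substituting $I_{uc}f=\sum\partial_jp_j$ for those states, we find at least $k$ derivatives on $R_0-G_0$ in each of the other terms. So $\la\mE f,f'\ra$ has an expansion of the type $|\nu|=k$. The coefficient of $z^2\ell$ is $-\frac{\pi^2}m\la a(\psi),a(\psi')\ra$. If $\psi$ is an eigenfunction, then by \eqref{eig} the coefficient of $z^2$ is $-\frac1{2m}\la\mG_0\psi,f'\ra=\frac1{2m}\la\psi,\psi'\ra$. Together with $B(z)^*=B(-z)$, this proves the expansion.

On the sphere $|\xi|=z$ the symbol of $D_m$ satisfies $(D_m+\lambda)^2=2\lambda(D_m+\lambda)$. For an eigenfunction it follows that
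$$
\la(\mE(z)-\mE(-z))f,f\ra=\frac{cz^2}\lambda\int_{S^3}\Big|iz\sum_j\omega_j\widehat q_j(z\omega)+\mu\widehat f(z\omega)\Big|^2d\omega=c'z^4\sum_j\Big|\int q_j\Big|^2+o(z^4),
$$
with $c,c'\ne0$. The last claim follows from Proposition~\ref{prop:states} c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i) and ii)]
Decrease $z_1$ if necessary. Let $\mathcal W$ be the algebra of bounded functions on $0<|z|<z_1$ with integrable derivative. Integration by parts and the Riemann--Lebesgue lemma give, for $a\in\mathcal W$,
\begin{equation}\label{W}
|\mI_t[a]|\les t^{-1}\|a\|_{\mathcal W},\qquad \mI_t[a]=-\frac{\chi(m)e^{-itm}}{2\pi t}\big(a(0+)-a(0-)\big)+o(t^{-1}).
\end{equation}

Let $g,g'$ be $1$-bumps. We claim that
\begin{equation}\label{red}
\la\mR_V(z)g,g'\ra-\la\Psi B(z)^{-1}\Psi^*g,g'\ra\quad\text{is uniformly bounded in }\mathcal W .
\end{equation}
By \eqref{point} and the bound for $P_{22}$, the function $\la\tR g,g'\ra$ is bounded in $\mathcal W$. Put $Z=\operatorname{diag}(z^2\ell,z^2)$. By \eqref{Psi}, the entries of the row vector $g'^*(\Psi_z-\Psi)Z^{-1}$ are $P_{j2}-\la u_j,g'\ra$ with $j=0,1$. They are bounded in $\mathcal W$ by Lemma~\ref{lem:P}. For $\la u_0,g'\ra$ this uses
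$$
\sup_{R\ge2}\ \log R\int_0^{z_1}\frac{dz}{z(\log z)^2\la zR\ra^{1/2}}<\infty,
$$
which is seen by splitting at $z=R^{-1/2}$. By Proposition~\ref{prop:B}, the matrices $Z^{-1}B$ and $BZ^{-1}$ lie in $\mathcal W$ and have invertible limits at zero. So $B^{-1}Z$ and $ZB^{-1}$ lie in $\mathcal W$. Since $Z(-z)^*=Z(z)$, formula \eqref{krein} now gives \eqref{red}.

It remains to study the matrix $b(t)=\mI_t[B^{-1}]$. Taking Schur complements in Proposition~\ref{prop:B},
$$
B^{-1}=\begin{pmatrix}z^{-2}\big(\frac{\pi^2}m\ell+C_0\big)^{-1}+O_1(|z|^{-2+\eps})&O_1(|z|^{-1+\eps})\\[2pt]
O_1(|z|^{-1+\eps})&-\frac{2m}{z^2}-4m^2(C_1\ell+C_2)+O_1(|z|^\eps)\end{pmatrix}.
$$
For $z>0$ we have $\ell(z)-\ell(-z)=-i\pi$. The odd part of the lower right block is therefore in $\mathcal W$. The values of the upper left block at $z$ and $-z$ differ by
$$
\frac{im}{\pi z^2(\log z)^2}+O_1\Big(\frac1{z^2|\log z|^3}\Big).
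$$
For this block and the off-diagonal ones, split the integral at $z=t^{-1/2}$. Below this point write $e^{-it\lambda}=e^{-itm}+O(tz^2)$, and above it integrate by parts once. The result is
$$
b_{11}=\frac{\chi(m)e^{-itm}}{\pi^2\log t}+O\big((\log t)^{-2}\big),\qquad b_{12},b_{21}=O(t^{-\frac{1+\eps}2}),\qquad b_{22}=O(t^{-1}).
$$
Thus $b_{11}$ is invertible for $t\ge t_0$, and $b_{21}b_{11}^{-1}b_{12}=O(t^{-1})$. Set
$$
F_t=\Psi\begin{pmatrix}b_{11}&b_{12}\\b_{21}&b_{21}b_{11}^{-1}b_{12}\end{pmatrix}\Psi^*\quad\text{for }t\ge t_0,\qquad F_t=F_{t_0}\quad\text{for }2<t<t_0 .
$$
This operator has rank $d_+$, and it differs from $\Psi b(t)\Psi^*$ by $O(t^{-1})$. Part i) follows from \eqref{W}, \eqref{red} and Lemma~\ref{lem:bump}.

If $d_+=0$, the function in \eqref{red} has a two-sided limit at zero by Lemma~\ref{lem:P}. Then \eqref{W} shows that $te^{itm}\la U(t)g,g'\ra$ converges to a nonzero multiple of $\la\Psi C_1\Psi^*g,g'\ra$. Under the hypothesis of ii), this is nonzero for suitable bumps. Energies away from $m$ contribute $O(t^{-3/2})$ by Proposition~\ref{prop:high}, so ii) follows.
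\end{proof}

\section{Classification of threshold states}\label{sec:class}

For $\delta>4$, the description of $\mN_+$ and the criterion for eigenfunctions are in \cite{GLL}. To reach $\delta>2$ we write functions of mean zero as divergences. Suppose that $f=O(\la x\ra^{-b})$ with $b>4$, and that $\int f=0$. Fix $\varrho\in C_c^\infty$ with $\int\varrho=1$. The Bogovskii type formula
\begin{equation}\label{div}
p(x)=-\int\varrho(y)(x-y)\int_1^\infty f(y+\tau(x-y))\,\tau^3\,d\tau\,dy
\end{equation}
gives $f=\sum\partial_jp_j$ with $p=O(\la x\ra^{1-b})$. Indeed, for fixed $y$ in the support of $\varrho$, the field being averaged has divergence $f-(\int f)\delta_y$ and size $O(|x-y|^{-3}\la x\ra^{4-b})$.

\begin{proof}[Proof of Proposition~\ref{prop:states}]
If $\psi\in\mN_+$, then $\psi+\mG_0V\psi$ is harmonic and lies in $L^{2,-\sigma}$, so it vanishes. Conversely, a solution of $\psi=-\mG_0V\psi$ in $L^{2,-\sigma}$ satisfies $\mH\psi=m\psi$. It is $O(\la x\ra^{-2})$ by Lemma~\ref{lem:boot}. Then $f=O(\la x\ra^{-2-\delta})$, and a) follows from $\mG_0=(D_0+2mI_{uc})G_0$. In particular, $\psi\notin L^2$ if $a(\psi)\ne0$.

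Suppose that $a(\psi)=0$. Apply \eqref{div} to $I_{uc}f$ and put $q_j=-i\alpha_jf+2mp_j$. Then $\psi=-\sum\partial_jG_0q_j$. If $\psi=O(\la x\ra^{-b})$ with $b\ge2$, then $p_j,q_j=O(\la x\ra^{1-b-\delta})$, and hence $\psi=O(\la x\ra^{-\min(b+\kappa,3)})$. Iteration proves b). It also shows that
$$
\psi(x)=-\sum_j\partial_jG_0(x)\int q_j+o(|x|^{-3}).
$$
So $\psi=O(|x|^{-4})$ forces $\int q_j=0$ for all $j$. Conversely, if these integrals vanish, we may replace $\partial_jG_0(x-y)$ by $\partial_jG_0(x-y)-\partial_jG_0(x)$. The same iteration then improves $b$ to $\min(b+\kappa,4)$. We obtain $\psi=O(\la x\ra^{-4})$ and $q_j=O(\la x\ra^{-3-\delta})$. Applying \eqref{div} to $-q_j$ gives the functions $q_{ij}$.
\end{proof}

\section{High energy}\label{sec:high}

Let $\chi_0$ range over a bounded subset of $C_c^\infty(0,\infty)$, and let $h\ge1$. Define $\phi_h$, supported in $(m,\infty)$, by $\phi_h(\lambda(z))=\chi_0(z/h)$ for $z>0$.

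\begin{prop}\label{prop:high}
Let $\delta>2$, $0\le\gamma\le\frac32$ and $\gamma<\delta-1$. Then
$$
\|e^{-it\mH}\phi_h(\mH)\|_{L^1\to L^\infty}\les h^{4+}\la t\ra^{-\gamma}\la t/h\ra^{-1/2}.
$$
\end{prop}

The case $h=1$ covers the intermediate energies in Theorem~\ref{thm:main}. The right side is $O(h^{4+}\la t\ra^{-1})$ for $\gamma=1$, and $O(h^{\frac92+}\la t\ra^{-2})$ for $\gamma=\frac32$. Summing over dyadic $h$, and applying Theorem~\ref{thm:main} to $\pm\mH$, gives Theorem~\ref{thm:full}.

We start with a uniform limiting absorption principle. For continuous $V$ it is proved in \cite{EGG}. To remove continuity we adapt the Carleman method of Datchev \cite{Da} and Vodev \cite{Vo}. Below, $\Omega=-\Delta_{S^3}+\frac34$.

\begin{lemma}\label{lem:LAP}
For each $c>0$, the operators $\mR_V(z):L^{2,\sigma}\to L^{2,-\sigma}$ are uniformly bounded for $|z|\ge c$.
\end{lemma}

\begin{proof}
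It suffices to consider large $z>0$. Let $\eta(r)=\int_0^r\la s\ra^{-2\sigma}ds$ and $\varphi=\tau\eta(|x|)$, where $\tau\geq 1$. We show that if $u=\mR_0(z)F$ and $z\ge z(\tau)$, then
\begin{equation}\label{carl}
\|e^\varphi u\|_{L^{2,-\sigma}}^2\le C\tau^{-1}\|e^\varphi F\|^2_{L^{2,\sigma}}+C_\tau\operatorname{Im}\la u,F\ra,
\end{equation}
with $C$ independent of $\tau$. For $u=\mR_Vf$ we have $F=f-Vu$ and $\operatorname{Im}\la u,F\ra=\operatorname{Im}\la u,f\ra$. The lemma then follows by fixing a large $\tau$.

By density we may take $F$ Schwartz. With $p$ as in Lemma~\ref{lem:blocks}, put $v=p(-i\nabla/z)u=R_0(z)G$, where $G=p(-i\nabla/z)(D_m+\lambda)F$. Then $\|u-v\|_2\les z^{-1}\|F\|_2$. Since $\varphi$ is bounded and Lipschitz, $\|e^\varphi G\|_{L^{2,\sigma}}\le Cz\|e^\varphi F\|_{L^{2,\sigma}}$ for $z\ge z(\tau)$.

The $L^2(S^3)$ valued function $w=e^\varphi r^{3/2}v$ solves
$$
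-w''+2\varphi'w'+r^{-2}\Omega w-z^2w=G_1:=e^\varphi r^{3/2}G+(\varphi'^2-\varphi'')w .
$$
Let $E=\|w'\|^2+z^2\|w\|^2-r^{-2}\la\Omega w,w\ra$. Using $r\eta'\le\eta$, we find
$$
(\eta E)'\ge\eta'z^2\|w\|^2+4\eta\varphi'\|w'\|^2-2\eta\|G_1\|\|w'\|\ge\eta'z^2\|w\|^2-\frac{\eta}{4\tau\eta'}\|G_1\|^2 .
$$
At infinity $v\sim e^{izr}r^{-3/2}v_\infty$. Green's formula and the identity $(D_m+\lambda)^2=2\lambda(D_m+\lambda)$ on $|\xi|=z$ give
$$
z\|v_\infty\|^2=\operatorname{Im}\la v,G\ra=2\lambda\operatorname{Im}\la u,F\ra .
$$
Hence $E(\infty)\le C_\tau z^2\operatorname{Im}\la u,F\ra$. Now integrate in $r$. Since $|\varphi'^2-\varphi''|\les\tau^2\eta'$, the second term of $G_1$ is absorbed for large $z$. This gives \eqref{carl}.
\end{proof}

Let $V_L=V\one_{\{|x|\le L\}}$. Since $\delta>2\sigma$, a Neumann series extends Lemma~\ref{lem:LAP} to $V_L$, uniformly for large $L$. From now on $W$ is $V$ or one of these truncations. For $w(z)=\int e^{izs}\widehat w(s)\,ds$ we write $\|w\|_A=\|\widehat w\|_{L^1}$ and $\|w\|_{\dot H^a}=\||s|^a\widehat w\|_{L^2}$. The main step is the following bound.

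\begin{prop}\label{prop:wiener}
For every $h$-bump $g$ and every $\eps>0$,
$$
\Big\|\,\|\chi_0(z/h)\,\mR_W(\pm z)g(x)\|_{A}\,\Big\|_{L^{2,-\frac12-\eps}_x}\les h^{\frac32+\eps}.
$$
\end{prop}

H\"older continuity in $z$ alone leads to $h^2$ here, because $z$ ranges over an interval of length $h$. We recover the missing half power in three lemmas. For a bounded function $T(z)$ whose values are operators between Hilbert spaces, define
$$
[T]=\sup_z\|T(z)\|+\sup_{\|f\|=1}\Big(\int_{s\ne0}|s|\,\|\widehat{Tf}(s)\|^2ds\Big)^{1/2}.
$$
The distribution $\widehat{Tf}$ is allowed to be singular at $s=0$.

\begin{lemma}\label{lem:mult}
For $0\le a<\frac12$ we have $\|Tw\|_{\dot H^a}\les[T]\,\|w\|_{\dot H^a}$.
\end{lemma}

\begin{proof}
Let $P_j$ restrict $\widehat w$ to $2^j\le|s|<2^{j+1}$. Always $\|P_kTP_jw\|_2\le[T]\|P_jw\|_2$. If $k\ge j+3$, Minkowski's inequality gives
$$
\|P_kTP_jw\|_2\les[T]2^{-k/2}\|\widehat{P_jw}\|_{L^1}\les[T]2^{(j-k)/2}\|P_jw\|_2 .
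$$
Schur's test now applies for $0<a<\frac12$. The case $a=0$ is trivial.
\end{proof}

Fix $y\in\R^4$, put $r=|x-y|$, and define
$$
S(z)=e^{-izr}(D_0+z)R_0(z)e^{izr},\qquad S^\flat(z)=e^{-izr}zR_0(z)e^{izr}.
$$
The variable $s$ dual to $z$ is then the delay behind the light cone with vertex $y$.

\begin{lemma}\label{lem:cone}
Let $T$ be $S$ or $S^\flat$. Then $[T]\les1$ from $L^{2,\sigma}$ to $L^{2,-\sigma}$, and $[T]\les\la y\ra^{1/2}$ from $L^{2,\sigma}$ to $L^{2,-\frac12-\eps}$.
\end{lemma}

\begin{proof}
The operators $zR_0(z)$ and $\nabla R_0(z)$ are bounded from $L^{2,\frac12+}$ to $L^{2,-\frac12-}$, uniformly in $z\in\R$; see \cite[Section 3]{EGG}. This controls $\sup\|T(z)\|$.

Let $f\in C_c^\infty(\R^4\setminus\{y\})$, and let $\phi(\rho,x)$ be the retarded solution of
$$
(\partial_\rho^2-\Delta)\phi=f(x)\,\delta(\rho-r).
$$
It is supported in $\rho\ge r$. By the progressing wave expansion it is smooth up to the boundary of this cone, and it vanishes near the vertex. The transforms $\widehat{Sf}$ and $\widehat{S^\flat f}$ are $(D_0+i\partial_\rho)\phi$ and $i\partial_\rho\phi$, evaluated at $\rho=s+r$. Each is a multiple of $\delta(s)$ plus a function on $s>0$. We claim that if $f$ is supported in $|x|\le R'$ and $1\le R'\le R$, then
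\begin{equation}\label{cone}
\iint_{|x|\le R,\ \rho>r}(\rho-r)|\nabla_{\rho,x}\phi|^2\,dx\,d\rho\les R\min(R,|y|+R')\|f\|_2^2 .
\end{equation}
For all $R$ and $R'$, this bounds the second part of $[\one_RT\one_{R'}]$ both by $C\max(R,R')$ and by $C\la y\ra^{1/2}R^{1/2}R'$. Summing over $R$ and $R'$ proves the lemma.

To prove \eqref{cone} we use a conformal multiplier of Morawetz type \cite{Mo} which is tangent to the cone. Put $\Phi=r^{3/2}\phi$, $s=\rho-r$ and $\bar s=\rho+r$, and take norms in $L^2(S^3)$. Then
$$
\Phi_{s\bar s}+(\bar s-s)^{-2}\Omega\Phi=0\quad\text{for }s>0,\qquad 4\Phi_{\bar s}|_{s=0+}=r^{3/2}f .
$$
Let $\mathcal Q=(\bar s-s)^{-2}\la\Omega\Phi,\Phi\ra$. Every quadratic polynomial $k$ satisfies $(k'(s)+k'(\bar s))(\bar s-s)=2(k(\bar s)-k(s))$. Therefore
$$
\partial_{\bar s}\big(k(s)\|\Phi_s\|^2+k(\bar s)\mathcal Q\big)+\partial_s\big(k(\bar s)\|\Phi_{\bar s}\|^2+k(s)\mathcal Q\big)=0 .
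$$
Take $k(s)=s(2\rho_0-s)$ and integrate over $0<r<\rho<\rho_0$. The axis contributes nothing. Since $k(0)=0$, the flux through the cone contains no angular derivatives. On $\rho=\rho_0$ we have $k(s)=k(\bar s)=\rho_0^2-r^2$. Thus at each time $\rho$,
$$
\int_0^\rho(\rho^2-r^2)\big(\|\Phi_\rho\|^2+\|\Phi_r\|^2+r^{-2}\la\Omega\Phi,\Phi\ra\big)dr=\int_{r<\rho}r(\rho-r)|f|^2dx .
$$
Since $\Omega\ge\frac34$, it follows that
$$
\int_{r<\rho}(\rho-r)|\nabla_{\rho,x}\phi|^2dx\les\int_{r<\rho}\min(r,\rho-r)|f|^2dx .
$$
Integrating over $|y|-R\le\rho\le|y|+4R$ gives \eqref{cone} for these times, and earlier times do not contribute. Inside the light cone the fundamental solution is $c(\rho^2-|x|^2)^{-3/2}$. So for $\rho>|y|+4R$ and $|x|\le R$ we have $|\nabla_{\rho,x}\phi|\les(\rho-|y|)^{-4}\|f\|_1$. These times contribute $O(R^{-2}R'^4\|f\|_2^2)$, which is also acceptable.
\end{proof}

For $\eta>0$ let $S_\eta(z)=S(z+i\eta)$, so that $\widehat{S_\eta f}=e^{-\eta s}\widehat{Sf}$. Since $\widehat{Sf}$ is supported in $s\ge0$, the function $S_\eta$ is the Poisson integral of $S$. In particular $[S_\eta]\le[S]$.

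\begin{lemma}\label{lem:volt}
Let $0<a<\frac12$. For large $\eta$, the operator $1+S_\eta W$ has a bounded inverse on $L^2_z(L^{2,-\sigma})$ and on $\dot H^a(L^{2,-\sigma})$, uniformly in $y$ and $W$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\R^4\setminus\{y\})$, $v=S(z+i\eta)f$ and $\alpha_r=\alpha\cdot\nabla r$. Then $(D_0+(z+i\eta)(\alpha_r-1))v=f$. Hence, pointwise,
$$
\tfrac12\operatorname{div}\la\alpha v,v\ra+\eta\la(1-\alpha_r)v,v\ra=-\operatorname{Im}\la f,v\ra .
$$
Multiply by $e^{-2\eta\varphi(r)}$, where $\varphi(0)=0$ and $\varphi'=\la r-|y|\ra^{-2\sigma}$, and integrate. The Hankel asymptotics give $v=O(r^{-3/2})$ and $(1-\alpha_r)v=O(r^{-5/2})$, so the flux at infinity is nonnegative. Also $\varphi'\alpha_r+1-\alpha_r\ge\varphi'\ge\la x\ra^{-2\sigma}$. We obtain
$$
\|e^{-\eta\varphi}v\|_{L^{2,-\sigma}}\le\eta^{-1}\|e^{-\eta\varphi}f\|_{L^{2,\sigma}} .
$$
As $\varphi$ is bounded uniformly in $y$, the norm of $(S_\eta W)^n$ on $L^2_z(L^{2,-\sigma})$ is at most $e^{C\eta}(C/\eta)^n$. Fix $a<a'<\frac12$. By Lemmas~\ref{lem:mult} and \ref{lem:cone}, its norm on $\dot H^{a'}$ is at most $C^n$, with $C$ independent of $\eta$. By interpolation its norm on $\dot H^a$ is at most $C_\eta(C\eta^{-1+a/a'})^n$. The Neumann series therefore converges for large $\eta$.
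\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wiener}]
Complex conjugation replaces $\alpha,\beta,W$ by $-\bar\alpha,\bar\beta,\overline W$ and reverses the sign of $z$. So we consider $+z$ only. Let $g$ be centered at $y$. The kernel formulas give
\begin{equation}\label{free}
|\partial_z^k(e^{-izr}\mR_0(z)g)|\les h^{\frac32-k}r^{-3/2},\qquad z\approx h .
\end{equation}
Put
$$
\widetilde S=e^{-izr}\mR_0e^{izr}=S+\frac{m\beta+\lambda-z}zS^\flat,\qquad w_0=\chi_0(z/h)e^{-izr}\mR_0g .
$$
We must estimate $w=(1+\widetilde SW)^{-1}w_0$. Unless stated otherwise, functions of $z$ take values in $L^{2,-\sigma}$. Since $\|r^{-3/2}\|_{L^{2,-\sigma}}\les\la y\ra^{-1/2}$, we have
$$
\|w_0\|_{\dot H^a}\les h^{2-a}\la y\ra^{-1/2},\qquad 0\le a\le1 .
$$

Because $|r-|y||\le|x|$, the operator $\widetilde S$ also satisfies \eqref{AH} for $z\gtrsim1$. Interpolate between $k=0$ and $k=1$, and sum the blocks. This shows that $\widetilde SW$ is uniformly H\"older continuous of order $\frac12+\frac\kappa2$. By Lemma~\ref{lem:LAP}, so is
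$$
J=\chi_1(z/h)(1+\widetilde SW)^{-1},
$$
where $\chi_1\in C_c^\infty(0,\infty)$ equals one on the support of $\chi_0$. Multiplication by $J$ is thus bounded on $H^a$ for $0\le a\le b:=\frac12+\frac\kappa4$. In particular
\begin{equation}\label{crude}
\|w\|_{H^b}\les h^2\la y\ra^{-1/2}.
\end{equation}

Now fix $0<a<\frac12$ and take $\eta$ from Lemma~\ref{lem:volt}. With $w_1=(1+S_\eta W)^{-1}w_0$,
$$
w=\chi_1(z/h)w_1-J(S-S_\eta)Ww_1-J(\widetilde S-S)Ww_1 .
$$
The first term has $\dot H^a$ norm $\les\|w_1\|_{\dot H^a}+h^{-a}\|w_1\|_{L^2}$. The third has $H^a$ norm $\les h^{-1}\|w_1\|_{H^a}$, by Lemmas~\ref{lem:mult} and \ref{lem:cone}. For the second, note that
$$
\|(S-S_\eta)f\|_{L^2_z}^2\approx\int_0^\infty(1-e^{-\eta s})^2\|\widehat{Sf}(s)\|^2ds\les\eta\|f\|^2_{L^{2,\sigma}}
$$
for $f$ independent of $z$. Apply this and Minkowski's inequality to the part of $\widehat w_1$ in $|s|\le1$, whose $L^1$ norm is $\les\|w_1\|_{\dot H^a}$. The remaining part has $L^2$ norm $\les\|w_1\|_{\dot H^a}$. Together with Lemma~\ref{lem:mult}, this shows that $(S-S_\eta)W$ maps $\dot H^a$ into $H^a$. Combining the three terms,
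$$
\|w\|_{\dot H^a}\les h^{2-a}\la y\ra^{-1/2}.
$$

Insert this and \eqref{crude} into $w=w_0-\widetilde SWw$, and use the second bound of Lemma~\ref{lem:cone}. The powers of $\la y\ra$ cancel, and we get
\begin{equation}\label{fine}
\|w\|_{\dot H^a(L^{2,-\frac12-\eps})}\les h^{2-a}.
\end{equation}
For each $x$ we have $\|w(x)\|_A\les\|w(x)\|_{\dot H^a}^{1-\vartheta}\|w(x)\|_{\dot H^b}^\vartheta$, where $(1-\vartheta)a+\vartheta b=\frac12$. Here $\vartheta\to0$ as $a\to\frac12$. H\"older's inequality in $x$, with \eqref{crude} and \eqref{fine}, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
By Lemma~\ref{lem:bump} we may test against $h$-bumps $g,g'$ centered at $y,y'$. The bound $h^4$ is trivial, so assume that $t$ is large. By stationary phase, the free evolution contributes $O(h^4\la ht\ra^{-3/2}\la t/h\ra^{-1/2})$. It remains to treat $\mR_V(z)-\mR_0(z)$; the argument for $-z$ is the same.

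Since $\lambda''\approx h^{-3}$ for $z\approx h$, van der Corput's lemma gives
$$
\Big|\int e^{-it\lambda}\chi_0(z/h)f(z)\frac z\lambda\,dz\Big|\les h\la t/h\ra^{-1/2}\|f\|_A .
$$
A term is therefore acceptable if its $A$ norm, after localization to $z\approx h$, is $O(h^{3+}t^{-\gamma})$. Let $L=t^{1-\eps}$ with $\eps$ small. By Proposition~\ref{prop:wiener}, the function
$$
\la(\mR_V-\mR_{V_L})g,g'\ra=-\la(V-V_L)\mR_V(z)g,\mR_{V_L}(-z)g'\ra
$$
has $A$ norm $O(h^{3+2\eps}L^{1+2\eps-\delta})$. This is acceptable because $\gamma<\delta-1$. We are left with
$$
f(z)=\la(\mR_0-\mR_{V_L})g,g'\ra=\la V_L\mR_{V_L}(z)g,\mR_0(-z)g'\ra .
$$

Fix a small $c>0$, and suppose that $|y'|\ge ct$. By \eqref{free}, the $A$ norm of $\mR_0(-z)g'$ is $O(h^{3/2}t^{-3/2})$ on the support of $V_L$. Proposition~\ref{prop:wiener} gives
$$
\|f\|_A\les h^{3+\eps}t^{-3/2}\|\la x\ra^{\frac12+\eps}V_L\|_2\les h^{3+\eps}t^{-3/2}\big(1+L^{\frac52+2\eps-\delta}\big),
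$$
which is acceptable. The case $|y|\ge ct$ is symmetric.

Finally suppose that $|y|,|y'|\le ct$. Write $V_L\mR_{V_L}=V_L(1+\mR_0V_L)^{-1}\mR_0$, and note that all the intermediate integrations are over $|x|\le L$. By \eqref{AH}, \eqref{free} and Lemma~\ref{lem:LAP},
$$
|\partial_z^k(e^{-iz(|y|+|y'|)}f(z))|\les h^3L^k\qquad\text{for all }k\geq0 .
$$
The phase $\lambda(z)-z(|y|+|y'|)/t$ has derivative $\gtrsim1$ and bounded higher derivatives. After $k$ integrations by parts, the contribution of $f$ is $O(h^4(L/t)^k)$. This is $O(h^4t^{-2})$ for large $k$.
\end{proof}

\section{Counterexamples}\label{sec:sharp}

Let $\mathbf e_1,\mathbf e_2$ be an orthonormal basis of the range of $I_{uc}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} i)]
Let $\phi=\la x\ra^{-5/2}$, $q=\Delta\phi/\phi$ and $V=\frac q{2m}I_{uc}$. Then $q\sim\frac54|x|^{-2}$ at infinity, and $-\Delta+q\ge0$. For $E>-m$, the solutions of $\mH\psi=E\psi$ are the functions $\psi=(D_m+E)u$ with
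$$
u=I_{uc}u,\qquad -\Delta u+\tfrac{E+m}{2m}\,qu=(E^2-m^2)u .
$$
Since $-\Delta+\theta q\ge0$ for $0\le\theta\le1$, there is no spectrum in $(-m,m)$. If $\psi\in\mN_+$, then $u\to0$ at infinity by interior estimates, and so $|u|\les\phi$ by the maximum principle. The ground state of $-\Delta+q$ is simple, so $\mN_+$ is spanned by the eigenfunctions $\psi_j=(D_m+m)\phi\mathbf e_j$. In particular $d_+=0$.

Suppose that $\|U(t)\|_{L^1\to L^\infty}\les\la t\ra^{-1}$. Average $e^{itm}U(t)$ against a Gaussian of width $1/\eps$. By positivity and a $TT^*$ argument,
$$
\|\one_{(m,m+\eps)}(\mH)\|_{L^2\to L^\infty}\les\eps^{\frac12-}\qquad\text{for }\eps\le\eps_0 .
$$
Let $\phi_L$ be $\phi$ times a smooth cutoff to $|x|\gtrsim L$, and put $u_L=(D_m+m)\phi_L\mathbf e_1$. Then
$$
\|u_L\|_2\les L^{-1/2},\qquad \|(\mH-m)u_L\|_2=\|(-\Delta+q)\phi_L\|_2\les L^{-5/2},\qquad \la u_L,\psi_1\ra\approx L^{-1}.
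$$
Decompose $u_L$ spectrally, and measure the parts in $L^2(|x|<1)$. The part at $m$ has norm $\gtrsim L^{-1}$. The part in $(m,m+\eps_0)$ has norm
$$
\les\sum_{\eps\text{ dyadic}}\eps^{\frac12-}\min(L^{-1/2},\eps^{-1}L^{-5/2})\les L^{-\frac32+}.
$$
The rest has norm $O(L^{-5/2})$. For large $L$ this contradicts $u_L=0$ on $|x|<1$.
\end{proof}

The other two examples come from a category argument, in the spirit of Goldberg and Visan \cite{GV}. Consider the continuous Hermitian potentials $V=o(|x|^{-5/2})$, with norm $\sup\la x\ra^{5/2}|V|$, and take $\sigma=\frac98$. Let $\mathcal B$ be an open ball about zero, so small that $\mR_0(z)V$ has norm at most $\frac1{10}$ on $L^{2,-\sigma}$, for all $z$ and on both branches. For $V\in\mathcal B$ the thresholds are regular, and the wave operators are unitary by Kato's theorem \cite{Ka}.

Let $\phi(E)$ be $\chi(E)\one_{\{E>m\}}$ or $\la E\ra^{-s}\one_{\{|E|>m\}}$ with $0\le s<\frac92$. Let $\mathcal B_N$ be the set of $V\in\mathcal B$ with
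$$
\|e^{-it\mH}\phi(\mH)\|_{L^1\to L^\infty}\le Nt^{-2}\qquad\text{for all }t\ge N .
$$
Since $\pm m$ are not eigenvalues, $e^{-it\mH}\phi(\mH)$ is strongly continuous in $V$. So $\mathcal B_N$ is closed in $\mathcal B$. For $|\xi|=z>0$ let $e_\xi=e^{ix\cdot\xi}\mathbf e$, with $\mathbf e$ a unit vector in the range of $\Pi_+(\xi)$.

\begin{lemma}\label{lem:nec}
Let $V\in\mathcal B_N$ and $g\in L^\infty$ have compact support, and put $\mathfrak a(V)=\la V\mR_V(z)g,e_\xi\ra$. Then
$$
|\phi(\lambda)|\,|\la g,e_\xi\ra-\mathfrak a(V)|\les N\la z\ra^{-3}\|g\|_1 .
$$
\end{lemma}

\begin{proof}
There is $g_+$ with $e^{-it\mH}\phi(\mH)g-e^{-itD_m}g_+\to0$ in $L^2$ as $t\to\infty$. Duhamel's formula gives the usual stationary representation
$$
\Pi_+\widehat g_+(\xi)=\phi(\lambda(|\xi|))\,\Pi_+\,[g-V\mR_V(|\xi|)g]^\wedge(\xi).
$$
For any ball $O$, the mass of the solution in $tO$ is at most $N^2\|g\|_1^2|O|$. By the free asymptotics, the limit of this mass is at least $c\int_{\nabla\lambda(|\xi|)\in O}|\Pi_+\widehat g_+|^2d\xi$. The map $\xi\mapsto\nabla\lambda(|\xi|)$ has Jacobian $m^2\lambda^{-6}$. Shrink $O$ to a point, and use the continuity of $\Pi_+\widehat g_+$ for $\xi\ne0$.
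\end{proof}

Let $g_z=z^4\one_{\{|x|<1/z\}}\mathbf e_1$. The mean value property gives $I_{uc}\mR_0(z)g_z=c(m+\lambda)R_0(z)(x)\mathbf e_1$ for $|x|>1/z$, with an absolute constant $c>0$. Hence
\begin{equation}\label{lower}
|\mR_0(z)g_z(x)|\approx\la z\ra z^{1/2}|x|^{-3/2}\qquad\text{for }|x|\gg1/z .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} ii)]
By Baire's theorem it suffices to show that $\mathcal B_N$ has empty interior. Suppose that it contains a closed ball of radius $\eps$ about $V_0$, which we may take compactly supported. Fix $z>0$ with $\chi(\lambda)\ne0$. Let $u=\mR_0(z)g_z$ and $g=g_z+V_0u$, so that $\mR_{V_0}(z)g=u$.

By \eqref{lower}, for large $L$ there is $V_1$ of norm at most $\eps$, supported in $L<|x|<L^2$, with
$$
|\la V_1u,e_\xi\ra|\gtrsim\eps\int_{L<|x|<L^2}|x|^{-4}dx\approx\eps\log L .
$$
Indeed, choose a complex matrix function which aligns $u$ with $e_\xi$. It is a combination $V'+iV''$ of two Hermitian ones, and one of these works.

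Let $V=V_0+V_1$. The difference $\mR_Vg-u=-\mR_VV_1u$ has $L^{2,-5/8}$ norm $\les\|V_1u\|_{L^{2,\sigma}}\les L^{-7/8}$. Also $\|\la x\ra^{5/8}V\|_2\les L^{1/4}$. Thus $\mathfrak a(V)=\la V_1u,e_\xi\ra+O(1)$ is unbounded as $L\to\infty$. This contradicts Lemma~\ref{lem:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} iii)]
Restrict to potentials supported in $|x|\le1$, and suppose that $\mathcal B_N$ contains a neighborhood of $V_0$ in this space. Take $z=h\to\infty$ and $g=g_h$. By \eqref{lower}, we can choose $V_h\in\mathcal B$ as above with $|\la V_h\mR_0(h)g,e_\xi\ra|\gtrsim h^{3/2}$. Define
$$
\Theta_h(\zeta_1,\zeta_2)=h^{-3/2}\mathfrak a(\zeta_1V_0+\zeta_2V_h)
$$
by the Born series. By \eqref{free}, these functions are holomorphic and uniformly bounded for $|\zeta_1|,|\zeta_2|<2$. Lemma~\ref{lem:nec} gives $|\Theta_h|\les h^{-3/2}+h^{s-9/2}\to0$ on a fixed real neighborhood of $(1,0)$. By Montel's theorem, $\Theta_h\to0$ locally uniformly. But $|\partial_{\zeta_2}\Theta_h(0,0)|\gtrsim1$, a contradiction.

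Baire's theorem now gives one $V$ for which the bound fails for every rational $s\in[0,\frac92)$. The bound for one $s$ implies the bound for all larger $s$, by convolution in time with the Fourier transform of a negative power of $\la E\ra$; that transform is integrable and decays exponentially. So the bound fails for every $s<\frac92$.
\end{proof}

The last example is detected by the first Born term. Accordingly, the power $2^{7j/2}$ stated for that term in \cite[Lemma 6.4]{GLL} should read $2^{9j/2}$. This does not affect the theorems there.

\end{document}
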